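# A short proof of existence and concentration for a class of biharmonic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of a theorem of Pimenta and Soares on concentrating solutions of $\epsilon^4\Delta^2u+V(x)u=f(u)$ in $\mathbb R^N$, under somewhat weaker hypotheses. A truncated problem is solved by direct minimization, and a single limiting argument both removes the truncation and locates the maximum points. No Palais–Smale condition, concentration-compactness lemma or ground state of a limit problem is needed.

## 1. Introduction

The study of solutions of

$$-\epsilon^2\Delta u+V(x)u=f(u)\quad\text{in }\mathbb R^N \tag{1.1}$$

that concentrate as $\epsilon\to0$ goes back to Floer and Weinstein [4]. Rabinowitz [10] solved (1.1) variationally when $0<\inf V<\liminf_{|x|\to\infty}V(x)$, and X. Wang [13] showed that those solutions concentrate at global minima of $V$. By truncating $f$ outside a potential well, del Pino and Felmer [1] replaced this global hypothesis with a local one. Jeanjean and Tanaka [6] later removed the Ambrosetti–Rabinowitz condition from their result.

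For the fourth order problem

$$\begin{cases}\epsilon^4\Delta^2u+V(x)u=f(u)&\text{in }\mathbb R^N,\\ u\in H^2(\mathbb R^N),\end{cases}\tag{1.2}$$

with $N\ge5$, the maximum principle is not available. Pimenta and Soares proved existence and concentration for (1.2) under a condition of del Pino–Felmer type in [8], and under Rabinowitz's condition in [9]. D. Wang [12] considered a second potential in front of the nonlinearity. Here we give a simpler proof of the main theorem of [8]. We work under the following hypotheses.

$(V_1)$ $V$ is continuous and bounded, and $\inf_{\mathbb R^N}V>0$.

$(V_2)$ For some bounded domain $\Omega\subset\mathbb R^N$, we have $V_0:=\inf_\Omega V<\inf_{\partial\Omega}V$.

$(f_1)$ $f:\mathbb R\to\mathbb R$ is continuous.

$(f_2)$ $f(s)=o(s)$ as $s\to0$.

$(f_3)$ $|f(s)|\le c_1|s|+c_2|s|^p$ for some $c_1,c_2>0$ and $1<p<2_*-1$, where $2_*=2N/(N-4)$.

$(f_4)$ $F(s)/s^2\to+\infty$ as $|s|\to\infty$, where $F(s)=\int_0^sf(t)\,dt$.

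$(f_5)$ $f(s)/s$ is nondecreasing on $(0,\infty)$ and nonincreasing on $(-\infty,0)$.

By $(V_1)$ and $(V_2)$, the set $M=\{x\in\Omega:V(x)=V_0\}$ is nonempty and compact.

**Theorem 1.1.** *Under $(V_1)$, $(V_2)$ and $(f_1)$–$(f_5)$, there is $\epsilon_0>0$ such that (1.2) has a nontrivial continuous weak solution $u_\epsilon$ for every $\epsilon\in(0,\epsilon_0)$. The function $|u_\epsilon|$ attains its maximum, every maximum point $x_\epsilon$ lies in $\Omega$, and*

$$\lim_{\epsilon\to0}V(x_\epsilon)=V_0 .$$

*Moreover, $u_\epsilon\to0$ uniformly outside every neighborhood of $M$.*

In [8, Theorem 1.1] it is also assumed that $V_0=\inf_{\mathbb R^N}V$, that $f\in C^1$ and that the monotonicity in $(f_5)$ is strict, and the conclusion is stated along subsequences. That theorem is therefore contained in Theorem 1.1.

The proof in [8] verifies the Palais–Smale condition for a truncated functional and applies the Mountain Pass Theorem. It then constructs a ground state of the limit problem, finds a concentration point by Lions' lemma, and proves strong $H^2$ convergence of the translated solutions with Ekeland's principle and the Brezis–Lieb lemma. Finally it invokes a priori estimates of Agmon and Ramos. We keep the truncation, and replace these steps with three observations.

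1. The truncated energy is weakly lower semicontinuous, so its maximum along rays can be minimized directly.
2. One lower bound for the measure of a superlevel set shows both that minimizing sequences do not vanish and that the minimizers are bounded uniformly in $\epsilon$.
3. If the solutions are not small at some points, rescaling there gives a nonzero weak limit. Using this limit itself as a competitor at the bottom of the well forces those points to approach $M$. Strong convergence in $H^2$ is never required.

Several ingredients come from earlier work. The truncation is a variant of that in [1,6,8], and the use of Fatou's lemma on the density $\frac12f(s)s-F(s)$ also appears in [8,9]. Minimizing the maximum along rays is the Nehari method, see [10,11]; its use under $(f_4)$ goes back to Liu and Wang [7]. The closest precedent for our existence step is Figueiredo and Ramos Quoirin [3], who minimize by weak lower semicontinuity, with applications on bounded domains. Our proof that the minimizer is a critical point adapts arguments of Szulkin and Weth [11] and of de Paiva, Kryszewski and Szulkin [2]. The superlevel estimate is in the spirit of the "$pqr$ lemma" of Fröhlich, Lieb and Loss [5], and the $L^\infty$ bound is a standard bootstrap. All of these steps are proved below. We take for granted only textbook facts, such as the Sobolev and Rellich theorems and Young's convolution inequality.

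Section 2 solves the truncated problem. Section 3 shows that its solutions are uniformly small away from $M$, from which Theorem 1.1 follows.

## 2. Preliminary results

After a translation we may assume that $0\in M$. Integrals are over $\mathbb R^N$ unless otherwise indicated, $|\cdot|_r$ is the norm of $L^r(\mathbb R^N)$, and $C$ denotes positive constants independent of $\epsilon$.

Let $\alpha=\frac12\inf_{\mathbb R^N}V$. By $(f_2)$ and $(f_5)$ we have $f(s)/s\ge0$, and there is $a>0$ such that $f(s)/s\le\alpha$ for $0<|s|\le a$. Write $f=\tilde f+h$, where

$$\tilde f(s)=\min\Big\{\frac{f(s)}s,\alpha\Big\}\,s,\qquad h(s)=\max\Big\{\frac{f(s)}s-\alpha,0\Big\}\,s,$$

and $\tilde f(0)=h(0)=0$. Both functions are continuous and satisfy $(f_5)$. Let $\tilde F$ and $H$ be their primitives vanishing at $0$. Then $F$, $\tilde F$ and $H$ are nonnegative, and nondecreasing in $|s|$ on each half-line. Using $(f_3)$ for the last bound, we have

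$$\tilde f(s)s\le\alpha s^2,\qquad \tilde F(s)\le\frac\alpha2s^2,\qquad h=H=0\text{ on }[-a,a],\qquad H(s)\le C|s|^{p+1}.\tag{2.1}$$

Fix a continuous function $\chi:\mathbb R^N\to[0,1]$, with compact support in $\Omega$, that equals $1$ on an open set $U\supset M$. Define

$$g(x,s)=\tilde f(s)+\chi(x)h(s),\qquad G(x,s)=\tilde F(s)+\chi(x)H(s).$$

These functions have the following properties.

$(g_1)$ $|g(x,s)|\le|f(s)|$ and $\chi(x)F(s)\le G(x,s)\le F(s)$. Also, $g(x,s)=f(s)$ if $x\in U$ or $|s|\le a$.

$(g_2)$ The functions $t\mapsto g(x,ts)s/t$ and $t\mapsto G(x,ts)/t^2$ are nondecreasing on $(0,\infty)$.

$(g_3)$ For all $t\ge0$,
$$\frac{t^2}2g(x,s)s-G(x,ts)\le Q(x,s):=\frac12g(x,s)s-G(x,s).$$
In particular, taking $t=0$, we have $Q\ge0$.

Property $(g_1)$ is immediate. Property $(g_2)$ follows from $(f_5)$ for $\tilde f$ and $h$, together with $G(x,ts)/t^2=\int_0^1 g(x,\sigma ts)\,s/t\,d\sigma$. By $(g_2)$, the $t$-derivative of the left side of $(g_3)$ is nonnegative for $t<1$ and nonpositive for $t>1$, which proves $(g_3)$.

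With the change of variables $v(x)=u(\epsilon x)$, the truncated version of (1.2) is

$$\Delta^2v+V(\epsilon x)v=g(\epsilon x,v),\qquad v\in H^2(\mathbb R^N).\tag{2.2}$$

For $\epsilon\ge0$ and $u\in H^2(\mathbb R^N)$, set

$$\|u\|_\epsilon^2=\int\big(|\Delta u|^2+V(\epsilon x)u^2\big)\,dx,\qquad I_\epsilon(u)=\frac12\|u\|_\epsilon^2-\int G(\epsilon x,u)\,dx .$$

By $(V_1)$, these norms are equivalent to the $H^2$ norm, uniformly in $\epsilon$. By $(f_3)$ and $(g_1)$, $I_\epsilon$ is of class $C^1$, and its critical points are the weak solutions of (2.2). The value $\epsilon=0$ is allowed here, with $V(0)=V_0$ and $G(0,s)=F(s)$. Define

$$\Phi_\epsilon(u)=\sup_{t\ge0}I_\epsilon(tu),\qquad c_\epsilon=\inf_{u\ne0}\Phi_\epsilon(u).$$

Note that $\Phi_\epsilon(\lambda u)=\Phi_\epsilon(u)$ for $\lambda>0$. By $(g_2)$, $I_\epsilon(tu)/t^2$ is nonincreasing in $t>0$. Hence, for $T>0$,

$$I_\epsilon(Tu)<0\quad\Longrightarrow\quad\Phi_\epsilon(u)=\max_{0\le t\le T}I_\epsilon(tu).\tag{2.3}$$

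Let $\mu_\epsilon$ be the measure $\chi(\epsilon x)\,dx$. It has compact support if $\epsilon>0$, while $\mu_0$ is Lebesgue measure. From (2.1) and $(g_1)$ we obtain, for $t\ge0$,

$$I_\epsilon(u)\ge\frac14\|u\|_\epsilon^2-C\int_{\{|u|>a\}}|u|^{p+1}\,d\mu_\epsilon,\tag{2.4}$$

$$I_\epsilon(tu)\le\frac{t^2}2\|u\|_\epsilon^2-\mu_\epsilon\{|u|>a\}\,\min\{F(ta),F(-ta)\}.\tag{2.5}$$

By (2.4) and the Sobolev inequality, $I_\epsilon$ has a positive lower bound on a small sphere, so $c_\epsilon>0$ for all $\epsilon\ge0$.

**Lemma 2.1.** *If $\varphi\in H^2(\mathbb R^N)\setminus\{0\}$, then $\Phi_0(\varphi)=I_0(t\varphi)$ for some $t>0$, and*
$$\limsup_{\epsilon\to0}c_\epsilon\le\Phi_0(\varphi).$$

**Proof.** After multiplying $\varphi$ by a positive constant, we may assume that $\{|\varphi|>a\}$ has positive measure. By (2.5) and $(f_4)$, there is $T>0$ with $I_0(T\varphi)<0$. The first assertion now follows from (2.3) and $c_0>0$. For $0\le t\le T$,

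$$I_\epsilon(t\varphi)-I_0(t\varphi)\le\eta_\epsilon:=\frac{T^2}2\int|V(\epsilon x)-V_0|\varphi^2\,dx+\int\big(1-\chi(\epsilon x)\big)H(T\varphi)\,dx,$$

and $\eta_\epsilon\to0$ by dominated convergence. Thus $I_\epsilon(T\varphi)<0$ for small $\epsilon$, and (2.3) gives $c_\epsilon\le\Phi_\epsilon(\varphi)\le\Phi_0(\varphi)+\eta_\epsilon$. □

We may therefore fix $K,\epsilon_1>0$ such that $c_\epsilon<K$ for $0<\epsilon<\epsilon_1$. Put $R=2\sqrt{K+1}$.

**Lemma 2.2.** *There are $\delta,T>0$, independent of $\epsilon$, such that $\|w\|_\epsilon=R$ and $\Phi_\epsilon(w)\le K$ imply*
$$\mu_\epsilon\{|w|>a\}\ge\delta\qquad\text{and}\qquad I_\epsilon(Tw)<0.$$

**Proof.** Let $\gamma=1-(p+1)/2_*>0$. Since $\chi\le1$, (2.4) and the Hölder and Sobolev inequalities give

$$K\ge I_\epsilon(w)\ge K+1-CR^{p+1}\big(\mu_\epsilon\{|w|>a\}\big)^\gamma .$$

This is the first bound, with $\delta=(CR^{p+1})^{-1/\gamma}$. By $(f_4)$, we can choose $T$ with $\delta\min\{F(Ta),F(-Ta)\}>T^2R^2/2$. The second bound then follows from (2.5). □

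**Lemma 2.3.** *For $0<\epsilon<\epsilon_1$, problem (2.2) has a weak solution $v_\epsilon\neq0$ with $I_\epsilon(v_\epsilon)=c_\epsilon$ and $\|v_\epsilon\|_\epsilon\le RT$.*

**Proof.** We first show that $c_\epsilon$ is attained. Choose $w_n$ with $\|w_n\|_\epsilon=R$, $\Phi_\epsilon(w_n)\le K$ and $\Phi_\epsilon(w_n)\to c_\epsilon$. Along a subsequence, $w_n\to w$ weakly in $H^2(\mathbb R^N)$, strongly in $L^{p+1}_{loc}(\mathbb R^N)$ and almost everywhere. Since $\mu_\epsilon$ has compact support, Lemma 2.2 gives

$$\int|w|\,d\mu_\epsilon=\lim_{n\to\infty}\int|w_n|\,d\mu_\epsilon\ge a\delta,$$

so $w\ne0$. Now write

$$I_\epsilon(u)=\frac12\int|\Delta u|^2\,dx+\int\Big(\frac12V(\epsilon x)u^2-\tilde F(u)\Big)dx-\int H(u)\,d\mu_\epsilon,$$

and take $u=tw_n$ with $t\ge0$ fixed. The first term is weakly lower semicontinuous. The second has a nonnegative integrand by (2.1), so Fatou's lemma applies to it. The third converges, by (2.1) and the convergence in $L^{p+1}_{loc}$. Hence

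$$I_\epsilon(tw)\le\liminf_{n\to\infty} I_\epsilon(tw_n)\le c_\epsilon\quad\text{for every }t\ge0,$$

and so $\Phi_\epsilon(w)=c_\epsilon$. Multiply $w$ by a positive constant so that $\|w\|_\epsilon=R$. By Lemma 2.2, $I_\epsilon(Tw)<0$. By (2.3) and $c_\epsilon>0$, there is $t_0\in(0,T]$ with $I_\epsilon(t_0w)=c_\epsilon$. Set $v_\epsilon=t_0w$.

It remains to show that $I_\epsilon'(v_\epsilon)=0$. Let $\varphi\in H^2(\mathbb R^N)$ and $s_n\downarrow0$. For large $n$ we have $I_\epsilon(T(w+s_n\varphi))<0$, and in particular $w+s_n\varphi\ne0$. By (2.3), there is $t_n\in(0,T]$ such that

$$I_\epsilon(t_nw+t_ns_n\varphi)=\Phi_\epsilon(w+s_n\varphi)\ge c_\epsilon\ge I_\epsilon(t_nw).\tag{2.6}$$

Along a subsequence $t_n\to\tau$. Then (2.6) gives $I_\epsilon(\tau w)=c_\epsilon$, so $\tau>0$. By (2.6) and the mean value theorem, $I_\epsilon'(t_nw+\sigma_n\varphi)\varphi\ge0$ for some $\sigma_n\in(0,t_ns_n)$. In the limit,

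$$I_\epsilon'(\tau w)\varphi\ge0.$$

Both $\tau$ and $t_0$ maximize $t\mapsto I_\epsilon(tw)$ on $(0,\infty)$, and therefore

$$\int\frac{g(\epsilon x,\tau w)w}{\tau}\,dx=\|w\|_\epsilon^2=\int\frac{g(\epsilon x,t_0w)w}{t_0}\,dx .$$

By $(g_2)$, one of these integrands dominates the other, so they agree almost everywhere. Since $g(x,0)=0$, it follows that $g(\epsilon x,\tau w)/\tau=g(\epsilon x,t_0w)/t_0$ almost everywhere. Hence $I_\epsilon'(v_\epsilon)=(t_0/\tau)I_\epsilon'(\tau w)$, and $I_\epsilon'(v_\epsilon)\varphi\ge0$. As $\varphi$ is arbitrary, $I_\epsilon'(v_\epsilon)=0$. □

## 3. Uniform decay

By $(g_1)$, the function $u_\epsilon(x)=v_\epsilon(x/\epsilon)$ solves (1.2) as soon as $|u_\epsilon|\le a$ outside $U$. To verify this we need pointwise control of $v_\epsilon$.

**Lemma 3.1.** *The family $\{v_\epsilon\}_{0<\epsilon<\epsilon_1}$ is uniformly bounded and uniformly equicontinuous on $\mathbb R^N$.*

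**Proof.** Let $k$ be the Schwartz function with Fourier transform $e^{-|\xi|^4}$, and set

$$\Gamma(x)=\int_0^\infty e^{-t}\,t^{-N/4}k(t^{-1/4}x)\,dt .$$

By Minkowski's inequality,

$$|\Gamma|_r\le|k|_r\int_0^\infty e^{-t}\,t^{-\frac N4(1-\frac1r)}\,dt<\infty\qquad\text{if }0\le1-\frac1r<\frac4N .$$

In particular $\Gamma\in L^1(\mathbb R^N)$, and its Fourier transform is $(1+|\xi|^4)^{-1}$. By Young's inequality, convolution with $|\Gamma|$ is bounded from $L^q$ to $L^r$ whenever

$$1\le q\le r\le\infty\qquad\text{and}\qquad\frac1q-\frac1r<\frac4N.\tag{3.1}$$

Write (2.2) as $\Delta^2v_\epsilon+v_\epsilon=\psi_\epsilon$, where $\psi_\epsilon=(1-V(\epsilon x))v_\epsilon+g(\epsilon x,v_\epsilon)$. Then $|\psi_\epsilon|\le C(|v_\epsilon|+|v_\epsilon|^p)$, so $\psi_\epsilon\in L^2+L^{2_*/p}$. Taking Fourier transforms, we find

$$v_\epsilon=\Gamma*\psi_\epsilon,\qquad\text{and hence}\qquad|v_\epsilon|\le C\,|\Gamma|*\big(|v_\epsilon|+|v_\epsilon|^p\big).$$

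Since $(p-1)/2_*<4/N$, there is an integer $m\ge1$ with $(p-1+1/m)/2_*<4/N$. Define $r_j$ by $1/r_j=(1-j/m)/2_*$ for $0\le j\le m$, so that $r_0=2_*$ and $r_m=\infty$. For $j<m$ we have $r_j/p>1$ and

$$0<\frac1{r_j}-\frac1{r_{j+1}}\le\frac p{r_j}-\frac1{r_{j+1}}\le\frac{p-1+1/m}{2_*}<\frac4N .$$

Thus (3.1) holds with $r=r_{j+1}$, both for $q=r_j$ and for $q=r_j/p$. Consequently

$$|v_\epsilon|_{r_{j+1}}\le C\big(|v_\epsilon|_{r_j}+|v_\epsilon|_{r_j}^p\big).$$

By Lemma 2.3, $|v_\epsilon|_{r_0}\le C$. After $m$ steps we get $|v_\epsilon|_\infty\le C$, and hence $|\psi_\epsilon|_\infty\le C$. Finally, identifying $v_\epsilon$ with $\Gamma*\psi_\epsilon$ at every point,

$$|v_\epsilon(x+z)-v_\epsilon(x)|\le C\,|\Gamma(\cdot+z)-\Gamma|_1,$$

and the right side tends to $0$ as $z\to0$. □

**Lemma 3.2.** *For every open set $O\supset M$, we have $\sup_{\mathbb R^N\setminus O}|u_\epsilon|\to0$ as $\epsilon\to0$.*

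**Proof.** If not, there are $b>0$, $\epsilon_n\to0$ and $x_n\notin O$ with $|u_{\epsilon_n}(x_n)|\ge b$. The functions $w_n(x)=u_{\epsilon_n}(x_n+\epsilon_nx)$ are translates of $v_{\epsilon_n}$, and they satisfy

$$\Delta^2w_n+V(x_n+\epsilon_nx)w_n=g(x_n+\epsilon_nx,w_n).\tag{3.2}$$

By Lemmas 2.3 and 3.1 and the Arzelà–Ascoli theorem, we may assume that $w_n\to w$ weakly in $H^2(\mathbb R^N)$ and locally uniformly. Then $w$ is continuous and $|w(0)|\ge b$, so $w\ne0$.

We may also assume that $V(x_n+\epsilon_n\cdot)$ converges weakly-$*$ in $L^\infty(\mathbb R^N)$ to some $W\ge2\alpha$, and that $\chi(x_n)\to\theta$. Since $\chi$ is uniformly continuous, $\chi(x_n+\epsilon_nx)\to\theta$ locally uniformly. Passing to the limit in (3.2) against functions in $C_0^\infty(\mathbb R^N)$ gives $\Delta^2w+Ww=\tilde f(w)+\theta h(w)$. By density and $(f_3)$, we may test this equation with $w$:

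$$\int\big(|\Delta w|^2+Ww^2\big)\,dx=\int\big(\tilde f(w)+\theta h(w)\big)w\,dx.\tag{3.3}$$

If $\theta=0$, then (3.3) and (2.1) give $2\alpha|w|_2^2\le\alpha|w|_2^2$, which is false. So $\theta>0$, and $x_n$ lies in the compact set $\operatorname{supp}\chi\subset\Omega$ for large $n$. Along a subsequence, $x_n\to\bar x\in\Omega\setminus O$. By continuity, $W\equiv V(\bar x)$ and $\theta=\chi(\bar x)$, so (3.3) becomes

$$\int\big(|\Delta w|^2+V(\bar x)w^2\big)\,dx=\int g(\bar x,w)w\,dx.\tag{3.4}$$

Next, since $v_{\epsilon_n}$ is a critical point,

$$c_{\epsilon_n}=I_{\epsilon_n}(v_{\epsilon_n})-\frac12I_{\epsilon_n}'(v_{\epsilon_n})v_{\epsilon_n}=\int Q(x_n+\epsilon_nx,w_n)\,dx .$$

As $Q$ is continuous and nonnegative, Fatou's lemma and Lemma 2.1, applied with $\varphi=w$, give

$$\int Q(\bar x,w)\,dx\le\liminf_{n\to\infty}c_{\epsilon_n}\le\Phi_0(w).\tag{3.5}$$

Choose $t>0$ with $\Phi_0(w)=I_0(tw)$. Using in turn (3.4), the inequality $G\le F$, $(g_3)$ and (3.5), we obtain

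$$\begin{aligned}
\Phi_0(w)+\frac{t^2}2\big(V(\bar x)-V_0\big)|w|_2^2
&=\int\Big(\frac{t^2}2g(\bar x,w)w-F(tw)\Big)dx\\
&\le\int\Big(\frac{t^2}2g(\bar x,w)w-G(\bar x,tw)\Big)dx\\
&\le\int Q(\bar x,w)\,dx\le\Phi_0(w).
\end{aligned}$$

Hence $V(\bar x)\le V_0$. Since $\bar x\in\Omega$, this means that $\bar x\in M\subset O$, a contradiction. □

**Proof of Theorem 1.1.** By Lemma 3.2, there is $\epsilon_0\in(0,\epsilon_1)$ such that $|u_\epsilon|<a$ outside $U$ for all $\epsilon\in(0,\epsilon_0)$. For these $\epsilon$, property $(g_1)$ gives $g(x,u_\epsilon(x))=f(u_\epsilon(x))$ for every $x\in\mathbb R^N$. So $u_\epsilon$ is a nontrivial weak solution of (1.2).

The function $u_\epsilon$ is uniformly continuous and square integrable. It therefore tends to $0$ at infinity, and $|u_\epsilon|$ attains its maximum. This maximum exceeds $a$. Indeed, otherwise (2.1) and (2.2) would give

$$\|v_\epsilon\|_\epsilon^2=\int\tilde f(v_\epsilon)v_\epsilon\,dx\le\frac12\|v_\epsilon\|_\epsilon^2,$$

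although $v_\epsilon\ne0$. Thus every maximum point $x_\epsilon$ lies in $U\subset\Omega$.

Finally, Lemma 3.2 is the last assertion of the theorem. Since $|u_\epsilon(x_\epsilon)|>a$, it also shows that $\operatorname{dist}(x_\epsilon,M)\to0$. By the continuity of $V$, we conclude that $V(x_\epsilon)\to V_0$. □
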